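\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\newtheorem{example}{Example}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\tP}{\tilde P}
\newcommand{\tE}{\tilde E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cE}{\mathcal E}

\title{Exact asymptotics of the minimal downside risk\\ in incomplete markets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the least probability, over all strategies, that wealth grows at a rate of at most $\kappa$ up to time $T$ in a diffusion factor model. Nagai identified the exponential decay rate of this probability. We find the probability itself up to a factor $1+o(1)$: it is asymptotic to $CT^{-\delta/2}e^{TJ(\kappa)}$. In general $\delta$ differs from the Bahadur--Rao value $1$. It is given by a formula involving the dual risk parameter and the share of the long-run variance that can be hedged. Apart from local regularity and nondegeneracy, we assume one Lyapunov condition, which follows from either of Nagai's two structural assumptions alone. Under this condition we also prove the duality with risk-sensitive control for every target except one endpoint, and construct a single strategy that attains the optimal rate for all these targets and does not depend on the horizon.
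\end{abstract}

\section{Introduction}
An investor who must reach a target at a distant date wants to know how small the probability of missing it can be made. Let $V_t(h)$ be the wealth produced by a self-financing strategy $h$, measured in units of the riskless asset, with $V_0=1$. The market coefficients depend on a diffusion $X$ of economic factors started at $x$. We are concerned with
\begin{equation}\label{Phi}
\Phi(T,x,\ell)=\inf_hP_x\bigl(\log V_T(h)\le\ell\bigr)
\end{equation}
for large $T$ and $\ell$ close to $\kappa T$. A change of initial wealth only shifts $\ell$. Chebyshev's inequality compares \eqref{Phi} with the risk-sensitive problem
\begin{equation}\label{rs}
\chi(\gamma)=\lim_{T\to\infty}\frac1T\log\inf_hE_x[V_T(h)^\gamma],\qquad\gamma<0,
\end{equation}
and suggests the duality
\begin{equation}\label{dual}
\lim_{T\to\infty}\frac1T\log\Phi(T,x,\kappa T)=J(\kappa):=\inf_{\gamma<0}\{\chi(\gamma)-\gamma\kappa\}.
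\end{equation}

A duality of this kind was proved by Pham \cite{P03} for upside chance, and by Hata, Nagai and Sheu \cite{HNS} for downside risk in linear Gaussian models. Nagai \cite[Theorem 2.4]{N} proved \eqref{dual} for nonlinear models and $0<\kappa<\chi'(0-)$. He assumed both that the factor is linearly mean reverting under the minimal martingale measure and that the squared market price of risk grows quadratically. For a strategy independent of the horizon \cite[Theorem 2.5]{N}, he also required an inequality on the solution of the H-J-B equation. Puhalskii and Stutzer \cite{PS} removed the growth assumption and allowed general benchmarks; see also \cite{Pu}. Their two bounds match when the factor itself is mean reverting, under a nondegeneracy condition and a further condition on the H-J-B solution. A robust version is in \cite{N15}, and \cite{P14} is a survey. All these results determine $\Phi$ up to a factor $e^{o(T)}$.

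In this paper we determine that factor. If $\kappa=\chi'(\gamma)$ is interior to the range of $\chi'$, then
\begin{equation}\label{sharp}
\Phi(T,x,\kappa T)\sim C_\kappa\,e^{w(x)}\,T^{-\delta/2}e^{TJ(\kappa)},\qquad
\delta=\frac{1-\gamma}{1-\gamma+\gamma\rho^2};
\end{equation}
cf.\ Theorem~\ref{T2}. Here $w$ solves the H-J-B equation of ergodic type, and $\rho^2\in[0,1]$ is the hedgeable share of the asymptotic variance of optimal log-wealth under the tilted measure. Our hypothesis follows from either of the two structural assumptions of \cite{N}, and from the stability condition of \cite{PS}. Under it we also prove \eqref{dual} for all $\kappa\ne\chi'(-\infty)$, with one strategy for all targets and horizons and no condition on $w$; cf.\ Theorem~\ref{T1}. We treat only the riskless benchmark, and we obtain $C_\kappa$ as a limit, not in closed form.

Without control the prefactor is $T^{-1/2}$, by Bahadur and Ranga Rao \cite{BR} and, for Markov processes, Kontoyiannis and Meyn \cite{KM}. An investor can do better by lowering risk aversion slightly when behind schedule and raising it when ahead. This gains a constant factor each time the remaining time is halved, and so changes the power of $T$.

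We note some related results. In a complete market \eqref{Phi} is a Neyman--Pearson problem \cite{FL}. There $\delta=1-\gamma$, in agreement with the prefactor known from hypothesis testing \cite{CL,LK}. In an incomplete market there is no fixed pair of measures to test. The expression for $\delta$ has the form of Zariphopoulou's distortion power \cite{Z}, although we assume neither a single factor nor constant correlation. Anomalous powers for controlled martingales appear in \cite{AZ}. Among our tools, the tilted measure is that of \cite{N}, called the myopic probability in \cite{GR}. The critical solution of the ergodic equation is in the spirit of \cite{KS}, and the division of capital among strategies goes back to Cover \cite{C}.

\section{Setting up and main results}
The prices and the $\R^n$-valued factor satisfy
\[
\frac{dS^0_t}{S^0_t}=r(X_t)\,dt,\qquad
\frac{dS^i_t}{S^i_t}=\alpha^i(X_t)\,dt+\sigma^i(X_t)\,dW_t,\qquad
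dX_t=\beta(X_t)\,dt+\lambda(X_t)\,dW_t ,
\]
where $1\le i\le m$ and $W$ is an $(n+m)$-dimensional Brownian motion on the canonical space. A \emph{strategy} is an $\R^m$-valued process $h$, progressively measurable for the filtration $\mathcal G$ of $(S,X)$, with $\int_0^t|h|^2ds<\infty$ a.s.\ for all $t$. With $*$ denoting transposition, put
\[
\hat\alpha=\alpha-r\mathbf 1,\qquad\theta=\sigma^*(\sigma\sigma^*)^{-1}\hat\alpha,\qquad\Pi=\sigma^*(\sigma\sigma^*)^{-1}\sigma .
\]
We describe a strategy by its \emph{exposure} $u=\sigma^*(X)h$, which can be any vector in the range of the projection $\Pi$. Then
\[
d\log V_t=u_t\cdot dW_t+\bigl(u_t\cdot\theta(X_t)-\tfrac12|u_t|^2\bigr)dt .
\]
Let $L$ be the generator of $X$. Throughout, we write $\nabla f=\lambda^*Df$. We assume the following.
\begin{itemize}
\item[(A1)] The coefficients are locally Lipschitz, $\sigma\sigma^*$ and $\lambda\lambda^*$ are invertible at every point, and $X$ does not explode.
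\item[(A2)] There are $K_0\ge0$ and $0\le\psi\in C^2(\R^n)$ such that, as $|x|\to\infty$,
\[
\psi\to\infty\qquad\text{and}\qquad L\psi+|\nabla\psi|^2-K_0|\theta|^2\to-\infty .
\]
\end{itemize}

\begin{rem}
Suppose, as in \cite{N}, that the coefficients are globally Lipschitz and that $\sigma\sigma^*$, $\lambda\lambda^*$ are bounded and uniformly positive definite. Then each of the following implies (A2).
\begin{itemize}
\item[(a)] $|\theta(x)|\to\infty$ as $|x|\to\infty$. Take $\psi=\log(1+|x|^2)$.
\item[(b)] $(\beta-M\hat\alpha)^*Qx\le C-c|x|^2$ for some $c>0$, a bounded matrix function $M$ and a positive definite matrix $Q$. Take for $\psi$ a small multiple of $x^*Qx$.
\end{itemize}
In \cite{N} both are assumed: (a) with $|\theta|^2\ge c|x|^2-C$, and (b) with $M\hat\alpha=\lambda\theta$ and $Q=I$. Condition (b) is the one used for the lower bound in \cite{PS}. Our assumptions also cover square-root factors. If $dY=(b_0-b_1Y)dt+\sqrt Y\,dW^1$ with $b_0>1/2$ and $b_1>0$, take $X=\log Y$ and for $\psi$ a small multiple of $e^x-x$.
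\end{rem}

For $\gamma<0$ set
\begin{equation}\label{chi}
H_\gamma[f]=Lf+\frac12|\nabla f|^2+\frac{\gamma}{2(1-\gamma)}|\theta+\Pi\nabla f|^2,\qquad
\chi(\gamma)=\inf_{f\in C^2}\sup_xH_\gamma[f](x).
\end{equation}

\begin{prop}\label{P21}
Assume {\rm(A1)} and {\rm(A2)}. The function $\chi$ in \eqref{chi} is finite, convex and $C^1$, and it satisfies \eqref{rs}. The equation $H_\gamma[w]=\chi(\gamma)$ has a unique solution $w\in C^2$ with $w(0)=0$. Put
\begin{equation}\label{bar}
\bar u=\frac{\theta+\Pi\nabla w}{1-\gamma},\qquad\bar q=\nabla w+\gamma\bar u,\qquad\bar L=L+\bar q\cdot\nabla .
\end{equation}
The $\bar L$-diffusion, with expectation $\tE_x$, is ergodic. Its invariant law $\mu$ satisfies $\chi'(\gamma)=\frac12\mu(|\bar u|^2)$. Moreover, the limit
\[
g(x)=\lim_{t\to\infty}\tE_x\int_0^t\bigl\{\tfrac12|\bar u(X_v)|^2-\chi'(\gamma)\bigr\}dv
\]
exists and belongs to $C^2$, and $\nu:=\bar u+\nabla g$ belongs to $L^2(\mu)$.
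\end{prop}

The proof is given in Sections~\ref{S3}--\ref{S5}. Write $\kappa_-=\chi'(-\infty)$ and $\kappa_+=\chi'(0-)$, so that $0\le\kappa_-\le\kappa_+\le\infty$. Under the assumptions of \cite{N} one has $\kappa_-=0$. Our main theorems are proved in Sections~\ref{S5} and~\ref{S7}.

\begin{theo}\label{T1}
Assume {\rm(A1)} and {\rm(A2)}. There is a strategy $h^\circ$ such that, for every $x$, every real $\kappa\ne\kappa_-$ and every family $\ell_T$ with $\ell_T/T\to\kappa$,
\[
\lim_{T\to\infty}\frac1T\log\Phi(T,x,\ell_T)=\lim_{T\to\infty}\frac1T\log P_x\bigl(\log V_T(h^\circ)\le\ell_T\bigr)=J(\kappa).
\]
\end{theo}

\begin{theo}\label{T2}
Assume {\rm(A1)} and {\rm(A2)}, and let $\kappa_-<\kappa<\kappa_+$. There is a unique $\gamma<0$ with $\chi'(\gamma)=\kappa$, and $\chi''(\gamma)$ exists and is positive. For this $\gamma$ put $\rho^2=\mu(|\Pi\nu|^2)/\mu(|\nu|^2)$. Then
\[
\delta:=\frac{\mu(|\nu|^2)}{\chi''(\gamma)}=\frac{1-\gamma}{1-\gamma+\gamma\rho^2}\in[1,1-\gamma],
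\]
and there is a constant $C_\kappa\in(0,\infty)$ such that, as $T\to\infty$,
\begin{equation}\label{main}
\Phi(T,x,\ell)=\frac{C_\kappa+o(1)}{T^{\delta/2}}\exp\Bigl\{\chi(\gamma)T-\gamma\ell+w(x)-\frac{(\ell-\kappa T)^2}{2\chi''(\gamma)T}\Bigr\},
\end{equation}
uniformly for $x$ and $(\ell-\kappa T)/\sqrt T$ in bounded sets.
\end{theo}

\begin{rem}
The value $\kappa_-$ has to be excluded from Theorem~\ref{T1}. If $\theta$ is constant, then $\kappa_-=0$ and $\Phi(T,x,-1)=0$. On the other hand $\Phi(T,x,1)\ge e^{-CT}$ for large $T$, since $\{V_T\le e\}$ has probability at least $1-1/e$ under the minimal martingale measure.
\end{rem}

In the examples below, $n=m=1$, $r=0$ and $\sigma=(1,0)$.

\begin{example}
Let $dX=dW^2$ and $\alpha(x)=x$, and put $k=\sqrt{-\gamma/(1-\gamma)}$. Then $w=-kx^2/2$, $\chi=-k/2$, $\chi'=1/(4k(1-\gamma)^2)$, $g=\chi'x^2+\text{const}$, and $\nu=(x/(1-\gamma),\,2\chi'x)$. Hence \eqref{sharp} holds for every $\kappa>0$, with
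\[
\delta=\frac{(1-2\gamma)^2}{1-4\gamma}\in(1,1-\gamma).
\]
\end{example}

\begin{example}
The stationary exposure $\bar u(X_t)$ of \cite[Theorem 2.5]{N} need not attain $J$ without an extra condition; see \cite{GR} for a similar failure for expected utility. Let $dX=-\frac98X\,dt+dW^1$ and $\alpha(x)=-x$. The assumptions of \cite[Theorem 2.4]{N} hold. For $\gamma=-63$ one finds $w=-\frac32x^2$, $\chi=-\frac32$, $\bar u=(-x/16,0)$ and $\mu=\cN(0,\frac83)$. Thus $\kappa=\frac1{192}$ and $J(\kappa)=-\frac{75}{64}$. By It\^o's formula, the log-wealth of this strategy is at most $(T+x^2-X_T^2)/32$. Its downside probability is therefore at least $P_x(X_T^2\ge T+x^2)=\exp\{-\frac{72}{64}T+o(T)\}$.
\end{example}

\begin{example}
Assumption (A2) cannot simply be dropped. Let $dX=dt+dW^2$ and $\alpha(x)=2+\sin\log\log(3+x^2)$. Along the horizons with $\alpha(T)=1$, the growth rate of the log-optimal wealth tends to $1/2$ in probability. Any wealth divided by this one is a supermartingale, so $\Phi(T,x,T)\to1$. Along the horizons with $\alpha(T)=3$, use $h=3\cdot1_{[T/2,T]}$. Except with exponentially small probability, $X$ stays in $[T/4,2T]$ during $[T/2,T]$ and $\log V_T\ge2T$. So the limit in \eqref{dual} does not exist for $\kappa=1$.
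\end{example}

\section{H-J-B equations of ergodic type}\label{S3}
Put $N_\gamma=I-\gamma\Pi$ and
\[
|z|_\gamma^2=z\cdot N_\gamma^{-1}z=|z|^2+\frac\gamma{1-\gamma}|\Pi z|^2,\qquad\text{so that}\quad\frac{|z|^2}{1-\gamma}\le|z|_\gamma^2\le|z|^2 .
\]
We have
\[
H_\gamma[f]=Lf+\max_q\bigl\{q\cdot\nabla f-\tfrac12|q|^2+\tfrac\gamma2|\theta+\Pi q|^2\bigr\},
\]
so $H_\gamma[f]$ is jointly convex in $(\gamma,f)$. The maximizer is $q=\nabla f+\gamma u$, where $u=(\theta+\Pi\nabla f)/(1-\gamma)=\theta+\Pi q$. Expanding around it gives, for $\gamma+\eps<0$,
\begin{equation}\label{exp}
H_{\gamma+\eps}[f+v]=H_\gamma[f]+Lv+q\cdot\nabla v+\tfrac\eps2|u|^2+\tfrac12|\nabla v+\eps u|^2_{\gamma+\eps}.
\end{equation}
For the wealth $V$ with exposure $u(X_t)$, It\^o's formula gives
\begin{equation}\label{ito}
d\bigl(\gamma\log V+f(X)\bigr)=q\cdot dW-\tfrac12|q|^2dt+H_\gamma[f]\,dt .
\end{equation}

Fix a compact interval $\Gamma\subset(-\infty,0)$ whose interior contains the parameters under discussion. In this section the positive constants $c,C$ do not depend on $\gamma\in\Gamma$. Let
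\[
\Lambda=|\theta|^2+|\nabla\psi|^2+\bigl(L\psi+|\nabla\psi|^2-K_0|\theta|^2\bigr)^-,
\]
which tends to infinity with $|x|$. We have $H_\gamma[t\psi]\le tL\psi+t^2|\nabla\psi|^2+\frac{\gamma}{4(1-\gamma)}|\theta|^2$. Hence a small positive multiple $\phi$ of $\psi$ satisfies
\begin{equation}\label{phi}
\max\{H_\gamma[\phi],H_\gamma[\phi/2]\}\le C-c\Lambda\qquad\text{for all }\gamma\le\tfrac12\max\Gamma .
\end{equation}

\begin{prop}\label{P31}
For $\gamma\in\Gamma$ there are a number $\chi$ and a function $w\in C^2$ with $H_\gamma[w]=\chi$, $|\chi|\le C$, $w(0)=0$ and $w\le\phi/2+C$. These functions form a relatively compact set in $C^2_{\rm loc}$.
\end{prop}

\begin{proof}
For $0<\eps<1$ let $f$ solve $\eps f=H_\gamma[f]$ in the ball $B_R$, with $f=0$ on the boundary. The equation is semilinear with quadratic growth in the gradient. It has the supersolution $0$ and a negative constant subsolution, so a classical solution $f\le0$ exists, by \cite{AC} and Schauder theory.

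On a ball $B_1(x_0)\subset B_R$, the function $b=k\log(1-|x-x_0|^2)$ has $H_\gamma[b]$ bounded below if $k$ is large. At a minimum point $y$ of $f-b$ we get $\eps f(x_0)\ge\eps f(y)\ge H_\gamma[b](y)$. Thus $\eps f$ is locally bounded, uniformly in $\eps$, $R$ and $\gamma$.

Let $L_0=L+\frac\gamma{1-\gamma}\theta\cdot\nabla$ and $k_0=\eps f-\frac{\gamma}{2(1-\gamma)}|\theta|^2$. The equation reads $L_0f+\frac12|\nabla f|^2_\gamma=k_0$, whence
\[
L_0e^f\ge k_0e^f,\qquad L_0e^{f/(1-\gamma)}\le\frac{k_0}{1-\gamma}e^{f/(1-\gamma)} .
\]
The local maximum principle \cite[Theorem 9.20]{GT} bounds $\sup e^f$ by a local $L^p$ mean of $e^f$, for any $p>0$. The weak Harnack inequality \cite[Theorem 9.22]{GT}, applied to $e^{f/(1-\gamma)}$, bounds such a mean by a multiple of $\inf e^f$. So $f-f(0)$ is locally bounded, uniformly in the parameters. The interior gradient estimate for bounded solutions \cite[Chapter 4]{LU} and the Schauder estimates give compactness in $C^2_{\rm loc}$.

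Choose $R=R(\eps)\to\infty$ so large that $f-\phi/2$ has its maximum at an interior point $y$. This is possible because $f(0)\ge-C/\eps$ and $\phi\to\infty$. Then
\[
H_\gamma[\phi/2](y)\ge\eps f(y)\ge\eps\bigl(f(0)-\phi(0)/2\bigr)\ge-C .
\]
By \eqref{phi}, $y$ lies in a fixed ball. Hence $f-f(0)\le\phi/2+C$. Take for $(\chi,w)$ a limit point of $(\eps f(0),f-f(0))$ as $\eps\to0$.
\end{proof}

Define $\bar u,\bar q,\bar L$ by \eqref{bar}, and put $U=\phi-w+C+1\ge1+\phi/2$. By \eqref{exp}, $\bar LU+\frac12|\nabla U|_\gamma^2=H_\gamma[\phi]-\chi$. Therefore
\begin{equation}\label{lyap}
\bar LU+c|\nabla U|^2\le C-c\bigl(\Lambda+|\nabla w|^2\bigr),
\end{equation}
and $\bar Le^{cU}\le C-e^{cU}$ for small $c$. In particular the $\bar L$-diffusion does not explode. Being nondegenerate, it is strong Feller with positive transition densities. For such a process this drift inequality implies exponential ergodicity \cite[Theorem 6.1]{MT}. Thus
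\begin{gather}
\tE_xe^{cU(X_t)}\le e^{cU(x)-t}+C,\qquad\mu(e^{cU})\le C,\label{mom}\\
\|\tP_x(X_t\in\cdot\,)-\mu\|\le C_\gamma e^{cU(x)-c_\gamma t},\label{mix}
\end{gather}
where $\|\cdot\|$ is the total variation norm. By \eqref{mom}, $\tE_xU(X_t)^k\le C_kU(x)^k$ for all $t$ and $k\ge1$.

We realize $\tP_x$ as the measure under which $\tilde W=W-\int\bar q(X)\,dt$ is a Brownian motion. It is equivalent to $P_x$ on finite horizons, because neither diffusion explodes. Let $\bar V$ be the wealth with exposure $\bar u(X_t)$. By \eqref{ito}, up to time $t$,
\begin{equation}\label{dens}
\frac{dP_x}{d\tP_x}=\exp\bigl\{\chi t+w(x)-w(X_t)-\gamma\log\bar V_t\bigr\}.
\end{equation}
Since $\theta+\Pi\bar q=\bar u$, a wealth process with any exposure $u$ satisfies
\begin{equation}\label{num}
d\log(V/\bar V)=(u-\bar u)\cdot d\tilde W-\tfrac12|u-\bar u|^2dt,\qquad\text{so}\quad\tE_x[V_t/\bar V_t]\le1 .
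\end{equation}
We shall also use a consequence of the exponential martingale inequality. If $v\in C^2$ and $\bar Lv+c|\nabla v|^2\le k$, then
\begin{equation}\label{path}
v(X_t)-v(X_0)\le\int_0^tk(X)\,dt'+\Xi\quad\text{for all }t,\qquad\tP_x(\Xi>y)\le e^{-2cy}.
\end{equation}

\begin{lem}\label{L31}
Let $f\in C^2$.
\begin{itemize}
\item[\rm(i)] If $H_\gamma[f]\le k$ with $k\in L^1(\mu)$, then $\chi\le\mu(k)$, and equality forces $f-w$ to be constant.
\item[\rm(ii)] If $H_\gamma[f]\le\chi$ outside a closed ball $B$, then $f-w\ge\min_B(f-w)$ everywhere.
\end{itemize}
\end{lem}

\begin{proof}
Put $v=f-w$ and $c=1/(4(1-\gamma))$. By \eqref{exp}, $\bar Lv+2c|\nabla v|^2\le H_\gamma[f]-\chi$. For (i), apply \eqref{path} to the stationary process, with $k-\chi-c(1\wedge|\nabla v|^2)$ in place of $k$, and divide by $t$. The ergodic theorem yields $c\,\mu(1\wedge|\nabla v|^2)\le\mu(k)-\chi$. For (ii), note that $e^{v(X_t)/(1-\gamma)}$ is a positive supermartingale until $X$ hits $B$, which happens a.s.
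\end{proof}

By (i), $\chi$ is the number $\chi(\gamma)$ of \eqref{chi}, and $w$ is unique. Joint convexity of $H$ makes $\chi(\cdot)$ convex, hence Lipschitz on $\Gamma$. By compactness and uniqueness, $w$ depends continuously on $\gamma$ in $C^2_{\rm loc}$. Below, objects belonging to a second parameter $\gamma_1=\gamma+\eps\in\Gamma$ carry the index $1$.

\begin{lem}\label{L32}
We have $U\le CU_1$ for all $\gamma,\gamma_1\in\Gamma$. If $|\eps|\le|\gamma|/4$, then $w_1\le w+C|\eps|U+C$, and for all $k\ge1$
\begin{equation}\label{unit}
\Bigl\|\sup_{t\le1}U(X_t)+\int_0^1\bigl(|\theta|^2+|\nabla w|^2+|\nabla w_1|^2\bigr)(X_t)\,dt\Bigr\|_{L^k(\tP^1_x)}\le C_kU(x).
\end{equation}
\end{lem}

\begin{proof}
Let $t>0$ satisfy $2|\eps/\gamma|\le t\le1/2$, and put $f_t=(1-t)w+t\phi$. We have $\gamma_1=(1-t)\gamma+t(\gamma+\eps/t)$ with $\gamma+\eps/t\le\gamma/2$. Joint convexity, \eqref{phi} and the Lipschitz property of $\chi$ give
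\[
H_{\gamma_1}[f_t]\le\chi(\gamma_1)+t(C-c\Lambda).
\]
By Lemma~\ref{L31}(ii), $f_t-w_1\ge-C$. The choice $t=2|\eps/\gamma|$ gives the bound on $w_1$.

Now let $v=f_{1/2}-w_1+C\ge0$. Since $v=U_1-U/2+O(1)$, we get $U\le CU_1$. Finitely many such steps connect any two points of $\Gamma$, in either direction. Also $\bar L_1v+2c|\nabla v|^2\le C$ by \eqref{exp}. Apply \eqref{path} under $\tP^1_x$ to $v$, and to $U_1$ using \eqref{lyap}. This bounds $\sup U_1$ and the integrals of $|\nabla v|^2$, $\Lambda$ and $|\nabla w_1|^2$ as required. Finally, $|\nabla w|\le2|\nabla v|+2|\nabla w_1|+|\nabla\phi|$.
\end{proof}

The expectation $\tE_xe^{-w(X_T)}$ may be infinite, so the exposure $\bar u$ has to be changed near the horizon.

\begin{lem}\label{L33}
For each $T$ there is a strategy $h^{\gamma,T}$ such that
\[
E_x[V_T(h^{\gamma,T})^\gamma]\le Ce^{\chi(\gamma)T+w(x)}\qquad\text{if }U(x)\le T .
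\]
It is bounded by a locally bounded function of $X_t$ that does not depend on $T$. In particular, $\Phi(T,x,\ell)\le Ce^{\chi(\gamma)T+w(x)-\gamma\ell}$ if $U(x)\le T$.
\end{lem}

\begin{proof}
Let $\varphi(y)=(1-\gamma)\log(1+e^{y/(1-\gamma)})$, so that $0<\varphi'<1$ and $\varphi''=\varphi'(1-\varphi')/(1-\gamma)$. Put $f(\tau,\cdot)=w+\varphi(U-\tau)$. By \eqref{exp},
\[
H_\gamma[f]-\chi=\varphi'\bar LU+\tfrac12\varphi''|\nabla U|^2+\tfrac12\varphi'^2|\nabla U|^2_\gamma
\le\varphi'\bigl(\bar LU+\tfrac12|\nabla U|_\gamma^2\bigr).
\]
Hence $H_\gamma[f]-\partial_\tau f-\chi\le\varphi'(U-\tau)(H_\gamma[\phi]-\chi+1)$. The last factor is negative outside a fixed ball, so the product is at most $Ce^{-\tau/(1-\gamma)}$. Use the exposure $(\theta+\Pi\nabla f(T-t,\cdot))(X_t)/(1-\gamma)$. The time-dependent form of \eqref{ito} gives
\[
E_x\bigl[V_T^\gamma e^{f(0,X_T)}\bigr]\le Ce^{\chi T+f(T,x)} .
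\]
It remains to note that $f(0,\cdot)\ge w+U\ge0$, and $f(T,x)\le w(x)+C$ when $U(x)\le T$.
\end{proof}

\section{The Poisson equation and differentiability}\label{S4}
From now on constants may depend on $\gamma$.

\begin{lem}\label{L41}
Let $f$ be locally Lipschitz, with $\|\int_0^1|f(X_t)|dt\|_{L^k(\tP_x)}\le C_kU(x)^j$ for some $j$ and all $k$. Put $I_t=\int_0^t(f(X)-\mu(f))\,dt'$. Then $g_f(x)=\lim_{t\to\infty}\tE_xI_t$ exists, $g_f\in C^2$, $|g_f|\le CU^{j+1}$ and $\bar Lg_f=\mu(f)-f$. Moreover,
\begin{equation}\label{fluct}
\bigl\|\sup\nolimits_{t\le T}|I_t|\bigr\|_{L^k(\tP_x)}\le C_k\sqrt T\,U(x)^{j+1},\qquad T\ge1,\ k\ge2 .
\end{equation}
\end{lem}

\begin{proof}
For $v\in[0,1]$ the function $f_v(x)=\tE_xI_v$ has $\mu$-mean zero and is bounded by $CU^j$. By \eqref{mom}, \eqref{mix} and the Cauchy--Schwarz inequality,
\[
|\tE_xf_v(X_t)|\le CU(x)^j\min\{1,e^{CU(x)-ct}\}.
\]
Summing over unit intervals shows that $\tE_xI_t$ converges and is bounded by $CU^{j+1}$. The strong Markov property gives $g_f(x)=\tE_x[I_\varsigma+g_f(X_\varsigma)]$, both for constant times $\varsigma$ and for exit times from balls. The second case identifies $g_f$ inside each ball as a classical solution of the equation. The first shows that $I_i+g_f(X_i)$, $i\in\mathbb N$, is a martingale, whose increments have $L^k$ norm at most $C_kU(x)^{j+1}$. Burkholder's inequality now gives \eqref{fluct}. Indeed, the remainder is a maximum of $O(T)$ variables obeying the same bound, which costs a factor $O(T^{1/k})$.
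\end{proof}

By \eqref{unit} the lemma applies to $f=\frac12|\bar u|^2$ with $j=1$. Put
\[
\kappa=\mu(f),\qquad g=g_f,\qquad\nu=\bar u+\nabla g,\qquad Z_t=\log\bar V_t-\kappa t .
\]
Since $d\log\bar V=\bar u\cdot d\tilde W+\frac12|\bar u|^2dt$, we have
\begin{equation}\label{xi}
\xi_t:=Z_t+g(X_t)-g(X_0)=\int_0^t\nu(X)\cdot d\tilde W .
\end{equation}

\begin{lem}\label{L42}
Uniformly for $\gamma_1$ near $\gamma$, we have $\|\int_0^1|\nu(X_t)|^2dt\|_{L^k(\tP^1_x)}\le C_kU(x)^5$.
\end{lem}

\begin{proof}
Work under $\tP_x^1$, and let $\Theta=(1+\int_0^1|\bar q_1-\bar q|^2dt)\sup_{t\le1}\xi_t^2$. The definition of $\xi$, the bound $|g|\le CU^2$, \eqref{unit} and the Burkholder--Davis--Gundy inequality give $\|\Theta\|_k\le C_kU(x)^5$. Next,
\[
\langle\xi\rangle_t=\xi_t^2-2\int_0^t\xi\,\nu\cdot d\tilde W^1-2\int_0^t\xi\,\nu\cdot(\bar q_1-\bar q)\,dt' .
\]
Stop when $\langle\xi\rangle$ reaches a level $l$. For $Q=\langle\xi\rangle_1\wedge l$ we obtain $\|Q\|_k\le\|\Theta\|_k+C_k\|\Theta\|_k^{1/2}\|Q\|_k^{1/2}$. Hence $\|Q\|_k\le C_k\|\Theta\|_k$, and we let $l\to\infty$.
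\end{proof}

We may therefore define
\[
A=|\nu|^2_\gamma,\qquad a=\mu(A),\qquad s^2=\mu(|\nu|^2)\ge a .
\]
The estimate \eqref{fluct} holds for $f=A$ and for $f=|\nu|^2$. Also, by \eqref{xi},
\begin{equation}\label{Z2}
\tE_xZ_t^2\le CtU(x)^5,\qquad t\ge1 .
\end{equation}

\begin{prop}\label{P41}
As $\eps\to0$,
\begin{equation}\label{taylor}
\chi(\gamma+\eps)\le\chi(\gamma)+\kappa\eps+\tfrac12(a+o(1))\eps^2 .
\end{equation}
Hence $\chi\in C^1$ and $\chi'(\gamma)=\kappa$. If $a=0$, then $\chi$ is affine on $(-\infty,0)$.
\end{prop}

\begin{proof}
By \eqref{exp}, for every $\gamma_1=\gamma+\eps<0$,
\begin{equation}\label{weg}
H_{\gamma_1}[w+\eps g]=\chi(\gamma)+\kappa\eps+\tfrac12\eps^2|\nu|^2_{\gamma_1}.
\end{equation}
By Lemma~\ref{L31}(i), \eqref{taylor} follows once we show that $\mu_1(|\nu|^2_{\gamma_1})\to a$.

The measures $\mu_1$ are tight, by \eqref{mom}. Since $\bar q_1\to\bar q$ locally uniformly, Girsanov's theorem up to exit times from large balls shows that the transition kernels satisfy $\|p_t^1(x,\cdot)-p_t(x,\cdot)\|\to0$, locally uniformly in $x$. In the inequality
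\[
\|\mu_1-\mu\|\le\|\mu_1p^1_t-\mu_1p_t\|+\|\mu_1p_t-\mu\|
\]
let $\eps\to0$ and then $t\to\infty$. By \eqref{mix}, $\|\mu_1-\mu\|\to0$. Moreover, by stationarity,
\[
\mu_1\bigl(|\nu|^21_{\{U>R\}}\bigr)\le R^{-1}\tE^1_{\mu_1}\bigl[\langle\xi\rangle_1\sup\nolimits_{t\le1}U(X_t)\bigr]\le C/R .
\]
This proves \eqref{taylor}. A convex function satisfying \eqref{taylor} at each point is differentiable, hence $C^1$. If $a=0$, then $\nu\equiv0$. In that case \eqref{weg} and \eqref{chi} put the convex function $\chi$ below its tangent, so it is affine.
\end{proof}

\section{Proof of Theorem~\ref{T1}}\label{S5}
\begin{lem}\label{L51}
For large $T$, if $U(x)\le\log^3T$ and $\ell\ge\chi'(\gamma)T+2T^{2/3}$, then
\[
\Phi(T,x,\ell)\ge c\exp\bigl\{w(x)+(\chi(\gamma)-\gamma\chi'(\gamma))T+\gamma T^{2/3}\bigr\}.
\]
\end{lem}

\begin{proof}
For any strategy, the event $\{|Z_T|\le T^{2/3},\ V_T\le4\bar V_T,\ U(X_T)\le C\}$ has $\tP_x$-probability at least $1/2$, by \eqref{Z2}, \eqref{num} and \eqref{mom}. On it $\log V_T\le\ell$. Now use \eqref{dens}.
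\end{proof}

Since $E_xV_T^\gamma\ge e^{\gamma\ell}\Phi(T,x,\ell)$, Lemmas~\ref{L33} and~\ref{L51} give \eqref{rs}. This completes the proof of Proposition~\ref{P21}.

We turn to Theorem~\ref{T1}, in which $\kappa$ is arbitrary. If $\kappa<\kappa_-$, then $J(\kappa)=-\infty$ and no lower bound is needed. If $\kappa>\kappa_-$, Lemma~\ref{L51} gives, whenever $\chi'(\gamma)<\kappa$,
\[
\liminf_{T\to\infty}\frac1T\log\Phi(T,x,\ell_T)\ge\chi(\gamma)-\gamma\chi'(\gamma)\ge J(\kappa)+\gamma\bigl(\kappa-\chi'(\gamma)\bigr).
\]
Let $\gamma$ increase to the supremum of such parameters. Then $\gamma\to0$ or $\chi'(\gamma)\to\kappa$, so the last term tends to zero.

For the upper bound, enumerate the negative rationals as $\gamma_1,\gamma_2,\dots$. For integers $j,k\ge1$, extend $h^{j,k}:=h^{\gamma_j,k}$ by zero after time $k$, and let $V^{j,k}$ be its wealth. Let $\varsigma_i$ be the minimum of $i$ and the exit time of $X$ from $B_i$. By Lemma~\ref{L33},
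\[
b_{j,i}^2:=\sup_{k,x}E_x\int_0^{\varsigma_i}|V^{j,k}h^{j,k}|^2dt<\infty .
\]
Choose $c_j>0$ with $\sum_jc_jb_{j,j}<\infty$ and $\sum_{j,k}c_jk^{-2}=1$. The series $\sum c_jk^{-2}V^{j,k}h^{j,k}$ then converges in $L^2$ on each $[0,\varsigma_i]$. Consequently $V^\circ=\sum c_jk^{-2}V^{j,k}$ is the wealth of the strategy $h^\circ=\sum c_jk^{-2}V^{j,k}h^{j,k}/V^\circ$. With $k=\lfloor T\rfloor$ we have $V^\circ_T\ge c_jk^{-2}V_k^{j,k}$. Chebyshev's inequality and Lemma~\ref{L33} give
\[
\limsup_{T\to\infty}\frac1T\log P_x(\log V^\circ_T\le\ell_T)\le\inf_j\{\chi(\gamma_j)-\gamma_j\kappa\}=J(\kappa).
\]
This proves the theorem.\qed

\section{Strategies with a moving risk parameter}\label{S6}
We first record the form of dynamic programming that we need.

\begin{lem}\label{L61}
The function $\Phi$ is Borel and nondecreasing in $\ell$. For any strategy $h$, any $\mathcal G$-stopping time $\varsigma\le T$ and any constant $t\le T$,
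\begin{align}
\Phi(T,x,\ell)&\le E_x\Phi\bigl(T-\varsigma,X_\varsigma,\ell-\log V_\varsigma(h)\bigr),\label{dp1}\\
\Phi(T,x,\ell)&\ge\inf_{h'}E_x\Phi\bigl(T-t,X_t,\ell-\log V_t(h')\bigr).\label{dp2}
\end{align}
\end{lem}

\begin{proof}
The filtration $\mathcal G$ is generated by $X$ and the excess returns $Y=\int(\hat\alpha\,dt+\sigma\,dW)$. Consider step strategies with finitely many rational jump times. Let each value be a function of finitely many earlier observations of $(X,Y)$ at rational times, chosen from a countable dense set of continuous functions with compact support. This is a countable family $h^1,h^2,\dots$.

Under any $P_x$, every strategy is approximated by members of this family in $L^2[0,T]$, in probability. The terminal wealths then converge in probability. Since $(-\infty,\ell]$ is closed, $\Phi=\inf_jP_x(\log V_T(h^j)\le\ell)$, and $\Phi$ is Borel.

For \eqref{dp1}, follow $h$ until $\varsigma$, then apply to the shifted path the first $h^j$ that is optimal up to a given error, and use the strong Markov property. For \eqref{dp2}, condition $h^j$ on $\mathcal G_t$. With the past frozen, its continuation is again a strategy.
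\end{proof}

For the rest of the paper fix $\gamma$ with $\kappa=\chi'(\gamma)\in(\kappa_-,\kappa_+)$. Then $a>0$ by Proposition~\ref{P41}. Put $\delta=s^2/a$; we shall see in Corollary~\ref{C61} that $a=\chi''(\gamma)$. For a state $y=(\tau,x,\ell)$ define
\begin{gather*}
\eta(y)=\ell-\kappa\tau-g(x),\qquad\eps(y)=\frac{\eta(y)}{a\tau},\\
\Psi(y)=\chi\tau+w(x)-\gamma\ell-\frac{\eta(y)^2}{2a\tau}-\frac\delta2\log\tau,\qquad F=\Phi e^{-\Psi}.
\end{gather*}
Thus $\eta$ measures how far the investor is behind schedule. Our aim is to show that $F$ converges. Fix $K>0$ with $K^2\ge800s^2(\delta+4)/a^2$, and put
\[
e_\tau=\sqrt{(\log\tau)/\tau},\qquad\cS_\tau=\bigl\{y=(\tau,x,\ell):U(x)\le\log^2\tau,\ |\eps(y)|\le Ke_\tau\bigr\}.
\]
Each set $\cS_\tau$ is compact.

\begin{lem}\label{L62}
For large $\tau$, if $U(x)\le\log^3\tau$ and $|\eps(y)|\le2Ke_\tau$, then $F(y)\le\tau^{\delta/2+1}$.
\end{lem}

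\begin{proof}
Apply Lemma~\ref{L33} with parameter $\gamma+\eps$, where $\eps=\eps(y)$. By Lemma~\ref{L32} and \eqref{taylor},
\[
\log\Phi(y)\le\chi\tau+w(x)-\gamma\ell+\eps(\kappa\tau-\ell)+\tfrac12(a+o(1))\eps^2\tau+C .
\]
Here $\kappa\tau-\ell=-a\tau\eps-g(x)$ and $\eps g(x)\to0$. So the right side equals $\Psi(y)+(\delta/2+o(1))\log\tau$.
\end{proof}

The next proposition is the main step. The same measure serves for the upper and the lower bound.

\begin{prop}\label{P61}
Let $\tau$ be large, $T\ge2\tau$ and $y_0=(T,x,\ell)\in\cS_T$. On $[0,T-\tau]$ there are a wealth process $\hat V$, a probability $\hat P$ equivalent to $P_x$ and an event $G$ with the following properties, where $y_t=(T-t,X_t,\ell_t)$ and $\ell_t=\ell-\log\hat V_t$.
\begin{itemize}
\item[\rm(i)] $\hat E[V_{T-\tau}(h)/\hat V_{T-\tau}]\le1$ for every strategy $h$.
\item[\rm(ii)] $\hat P(G)\ge1-1/\tau$. On $G$ we have $y_{T-\tau}\in\cS_\tau$ and
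\[
\bigl|\log(dP_x/d\hat P)-\Psi(y_0)+\Psi(y_{T-\tau})\bigr|\le7\tau^{-1/4}.
\]
\item[\rm(iii)] $F(y_0)\le\exp(7\tau^{-1/4})\,\hat E[F(y_{T-\tau});G]+1/\tau$.
\end{itemize}
\end{prop}

\begin{proof}
\emph{Step 1: the strategy and the measure.}
Write $\eta_t=\eta(y_t)$ and $\eps_t=\eps(y_t)$. Let $\hat V$ have exposure $\bar u(X_t)+\Pi b_t$, where
\[
b_t=\eps_tN_\gamma^{-1}\nu(X_t)
\]
until the stopping time $\varsigma$ of Step 2, and $b_t=0$ afterwards. This is an equation for $\log\hat V$ driven by the observed returns, and it is locally Lipschitz in the unknown. It has a $\mathcal G$-adapted solution, and $\varsigma$ will precede any explosion. The integral $\int|b|^2dt$ will be bounded. Hence there is a probability $\hat P$ under which $\hat W=\tilde W-\int b\,dt$ is a Brownian motion. The exposure of $\hat V$ equals $\theta+\Pi(\bar q+b)$, so (i) follows as in \eqref{num}.

By \eqref{num}, $d\log(\hat V/\bar V)=\Pi b\cdot d\hat W+\frac12|\Pi b|^2dt$. Together with \eqref{xi} and $\nu\cdot b=\eps A$, this gives, before $\varsigma$,
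\begin{align}
d\eta&=-(\nu+\Pi b)\cdot d\hat W-\bigl(\eps A+\tfrac12|\Pi b|^2\bigr)dt,\notag\\
d\eps&=-\frac{(\nu+\Pi b)\cdot d\hat W}{a(T-t)}-\frac{\eps(A-a)+\frac12|\Pi b|^2}{a(T-t)}\,dt.\label{deps}
\end{align}
By \eqref{dens} and $N_\gamma b=\eps\nu$, the density up to a time $t\le\varsigma$ satisfies
\[
\log\frac{dP_x}{d\hat P}=\chi t+w(x)-w(X_t)-\gamma\log\hat V_t-\int_0^t\eps\nu\cdot d\hat W-\frac12\int_0^t\eps^2A\,dt' .
\]
Moreover,
\[
d\frac{\eta^2}{2a(T-t)}=\eps\,d\eta+\frac a2\eps^2dt+\frac{|\nu+\Pi b|^2}{2a(T-t)}\,dt .
\]
Combining these and using $\delta=s^2/a$, we get $\log(dP_x/d\hat P)=\Psi(y_0)-\Psi(y_t)+\cE_t$, where $\cE_0=0$ and
\begin{equation}\label{err}
d\cE=\eps\,\Pi b\cdot d\hat W+\Bigl\{\frac{\eps^2}2(A-a)+\frac\eps2|\Pi b|^2-\frac{|\nu+\Pi b|^2-s^2}{2a(T-t)}\Bigr\}dt .
\end{equation}
Only $\Pi\,dW$ enters \eqref{err}, so $\cE$ is $\mathcal G$-adapted.

\emph{Step 2: the stopping rule.}
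Choose $\tau=T_0<T_1<\dots<T_{j_*}=T$ with $2\le T_{j+1}/T_j\le4$. Block $j$ is the time interval on which $T-t$ falls from $T_{j+1}$ to $T_j$. Let $I^1$ and $I^2$ be the time integrals of $A-a$ and $|\nu|^2-s^2$ from the start of the current block. We stop in block $j$ as soon as one of the following occurs.
\begin{itemize}
\item[(S1)] $|I^1|$ or $|I^2|$ reaches $T_j^{3/5}$, or $U(X_t)$ reaches $\log^3T_j$, or $U(X_t)>\log^2T_j$ at the end of the block.
\item[(S2)] The change of $\cE$ in the block reaches $T_j^{-1/4}$ in absolute value, or that of the drift part of $\eps$ in \eqref{deps} reaches $T_j^{-3/4}$.
\item[(S3)] $|\eps_t|$ reaches $Ke_{T_j}$.
\end{itemize}
Let $\varsigma$ be the time of the stop. Let $G$ be the event that no stop occurs, and put $\varsigma=T-\tau$ on $G$. Then $|\cE_\varsigma|\le\sum_jT_j^{-1/4}\le7\tau^{-1/4}$. If block $j$ is reached, it starts in $\cS_{T_{j+1}}$, where $|\eps|\le\frac34Ke_{T_j}$. Within this block and before $\varsigma$,
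\begin{equation}\label{apr}
\int|\nu|^2dt\le4s^2T_j,\qquad|b|\le|\eps||\nu|,\qquad\int|b|^2dt\le4s^2K^2\log T_j,\qquad\int d\langle\eps\rangle\le\frac{16s^2}{a^2T_j}.
\end{equation}

\emph{Step 3: the probability of a stop.}
We claim that
\begin{equation}\label{stop}
\hat P(\text{a stop occurs in block }j)\le T_j^{-\delta-3}.
\end{equation}
Condition on the past at the start of the block. Call an event negligible if its conditional probability is $O(T_j^{-k})$ for every $k$, uniformly in all the data. Below, $T_j^{o(1)}$ stands for a fixed power of $\log T_j$.

Under $\tP$, the event in (S1) is negligible. This follows from \eqref{fluct}, from \eqref{mom}, and from \eqref{path} applied to $U$ on unit intervals. By \eqref{apr}, the density of $\hat P$ with respect to $\tP$ over the block has second moment at most $T_j^{4s^2K^2}$. So the event is negligible under $\hat P$ as well.

For (S2), let $Y$ be one of $\eps^2$, $1/(T-t)$ and $\eps/(T-t)$. Consider the supremum of $|Y|$, the total variation of its drift and the square root of its quadratic variation. By \eqref{deps} and \eqref{apr}, all three are at most $T_j^{-1+o(1)}$ in the first two cases, and $T_j^{-3/2+o(1)}$ in the third. Write $\int Y\,dI^i=YI^i-\int I^i\,dY$ and use $|I^i|\le T_j^{3/5}$. The exponential martingale inequality shows that, outside a negligible event and uniformly up to $\varsigma$,
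\[
\Bigl|\int\eps^2dI^1\Bigr|+\Bigl|\int\frac{dI^2}{T-t}\Bigr|\le T_j^{-2/5+o(1)},\qquad
\Bigl|\int\frac{\eps\,dI^1}{T-t}\Bigr|\le T_j^{-9/10+o(1)} .
\]
The martingale in \eqref{err} has quadratic variation at most $T_j^{-1+o(1)}$. The remaining terms of \eqref{err} are bounded by a multiple of
\[
\int\Bigl(|\eps|^3+\frac{|\eps|}{T_j}\Bigr)|\nu|^2dt\le T_j^{-1/2+o(1)}.
\]
The remaining drift in \eqref{deps} is at most $T_j^{-1+o(1)}$. Hence a stop by (S2) is negligible.

A stop by (S3) requires the martingale part of $\eps$ to move by at least $Ke_{T_j}/5$. By \eqref{apr}, this has probability at most $2T_j^{-K^2a^2/(800s^2)}\le2T_j^{-\delta-4}$. This proves \eqref{stop}, and (ii) follows.

\emph{Step 4: proof of} (iii).
By \eqref{dp1} and Step 1, $F(y_0)\le\hat E[e^{\cE_\varsigma}F(y_\varsigma)]$. At a stop in block $j$, Lemma~\ref{L62} gives $F(y_\varsigma)\le(4T_j)^{\delta/2+1}$. By \eqref{stop}, the stops contribute at most $1/\tau$ in total.
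\end{proof}

\begin{cor}\label{C61}
There are $c_1,C_1>0$ such that $c_1\le F\le C_1$ on $\cS_T$ for all large $T$. Moreover, $\chi''(\gamma)=a$.
\end{cor}

\begin{proof}
Fix a large $\tau$. The upper bound follows from Proposition~\ref{P61}(iii), since $F$ is bounded on $\cS_\tau$.

For the lower bound, choose $\gamma_1$ with $\chi'(\gamma_1)<\kappa$. Lemma~\ref{L51} at $\gamma_1$ and the bound $U_1\le CU$ show that $\Phi(\tau,x',\ell'-\log4)$ is bounded away from zero for $(\tau,x',\ell')\in\cS_\tau$. For any strategy, the event $G\cap\{V_{T-\tau}\le4\hat V_{T-\tau}\}$ has $\hat P$-probability at least $1/2$, by (i) and (ii). Restrict the expectation in \eqref{dp2}, with $t=T-\tau$, to this event. By (ii) we obtain $\Phi(y_0)\ge c_1e^{\Psi(y_0)}$.

Now take $x=0$, and choose $\ell$ so that $\eps=\eps(y_0)=\pm Ke_T$. Comparing $F\ge c_1$ with Lemma~\ref{L33} at $\gamma+\eps$ gives
\[
\chi(\gamma+\eps)-\chi(\gamma)-\kappa\eps\ge\frac a2\eps^2-\frac{\delta\log T+O(1)}{2T}=\Bigl(a-\frac{\delta+o(1)}{K^2}\Bigr)\frac{\eps^2}2 .
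\]
Since $K$ may be arbitrarily large, \eqref{taylor} is an equality. For a convex $C^1$ function, such an expansion implies that $\chi'$ is differentiable at $\gamma$, with derivative $a$.
\end{proof}

Let $\pi_\tau$ be the law $\mu\otimes\cN(\kappa\tau,s^2\tau)$ of the pair $(x,\ell)$.

\begin{prop}\label{P62}
In Proposition~\ref{P61}, let $\tau\to\infty$ with $T\ge\tau^2$ and with $x$ and $(\ell-\kappa T)/\sqrt T$ bounded. Let $\zeta$ be an independent random variable with a fixed density. Then the total variation distance between $\pi_\tau$ and the $\hat P$-law of $(X_{T-\tau},\ell_{T-\tau}+\zeta)$ tends to zero.
\end{prop}

\begin{proof}
Fix $p\in(0,1)$ and put $t_1=T-(1+p)\tau$. Up to $\varsigma$, the process $\eps$ differs from its martingale part by $o(\tau^{-1/2})$, by (S2) and the assumption on $y_0$. By \eqref{apr}, its total quadratic variation is $O(1/\tau)$. On $G$, integration by parts against $I^2$ in each block gives
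\[
\langle\eps\rangle_{t_1}=\frac{s^2+o(1)}{a^2(1+p)\tau}.
\]
Hence $\sqrt\tau\sup_{t\le\varsigma}|\eps_t|$ is tight. The martingale central limit theorem and $|g|\le CU^2$ give
\begin{equation}\label{clt}
\bigl(\ell_{t_1}-\kappa(1+p)\tau\bigr)/\sqrt\tau\ \Rightarrow\ \cN\bigl(0,(1+p)s^2\bigr).
\end{equation}

By (S1), $\int_{t_1}^{T-\tau}|b|^2dt\le(ps^2\tau+2\tau^{3/5})\sup_{t\le\varsigma}\eps_t^2$. This tends to zero in probability as $\tau\to\infty$ and then $p\to0$. We make two changes. First, replace $\hat P$ by the measure that agrees with it up to $t_1$ and follows $\tP$ afterwards. Second, replace $\ell_{T-\tau}$ by $\ell_{t_1}-\log(\bar V_{T-\tau}/\bar V_{t_1})$. In the same double limit, the density in the first change tends to $1$ in probability, and the difference in the second tends to $0$ in probability. Since translation is continuous in $L^1$, both changes have a vanishing effect on the law of $(X_{T-\tau},\ell_{T-\tau}+\zeta)$ in total variation.

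After these changes, apply Proposition~\ref{PA} of the Appendix on $[t_1,T-\tau]$. It applies because $U(X_{t_1})\le\log^3\tau$ with probability tending to one. Convolution with a Gaussian law turns the weak convergence \eqref{clt} into convergence in total variation. So the new law is at distance $o(1)$ from $\mu\otimes\cN(\kappa\tau,(1+2p)s^2\tau)$. Finally let $p\to0$.
\end{proof}

\section{Proof of Theorem~\ref{T2}}\label{S7}
By Corollary~\ref{C61}, $\chi''=a>0$ at every solution of $\chi'(\gamma)=\kappa$, so the solution is unique. The formula for $\delta$ follows from $a=s^2(1+\gamma\rho^2/(1-\gamma))$.

Call a sequence of states $(T,x,\ell)$ \emph{central} if $T\to\infty$ while $x$ and $(\ell-\kappa T)/\sqrt T$ stay bounded. Let $C_\kappa$ be the supremum of $\limsup F$ over all central sequences. By Corollary~\ref{C61}, $0<C_\kappa\le C_1$. To prove \eqref{main}, it suffices to show that $\liminf F\ge C_\kappa$ along every central sequence. We first prove convergence in measure.

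\begin{lem}\label{L71}
For every $\iota>0$, we have $\pi_\tau\bigl(|F(\tau,\cdot)-C_\kappa|>\iota\bigr)\to0$ as $\tau\to\infty$.
\end{lem}

\begin{proof}
Take a central sequence along which $F$ converges. For each $\tau$ choose a term $y_0$ of it with $T\ge\tau^2$. Let $\zeta$ be uniform on $[0,\iota]$. Since $\Phi$ is nondecreasing in $\ell$, on $G$ we have
\[
F(y_{T-\tau})\le e^{|\gamma|\iota+o(1)}(F\wedge C_1)(\tau,X_{T-\tau},\ell_{T-\tau}+\zeta).
\]
Insert this in Proposition~\ref{P61}(iii) and use Proposition~\ref{P62}. As the sequence and $\iota$ are arbitrary, we get
\[
C_\kappa\le\liminf_{\tau\to\infty}\int(F\wedge C_1)(\tau,\cdot)\,d\pi_\tau .
\]
On the other hand, $x$ and $(\ell-\kappa\tau)/\sqrt\tau$ are tight under $\pi_\tau$. So the definition of $C_\kappa$ gives $\pi_\tau(F(\tau,\cdot)>C_\kappa+\iota)\to0$ for every $\iota>0$. These two facts imply the lemma.
\end{proof}

Now take a central sequence. We may assume that $(\ell-\kappa T)/\sqrt T\to z$. Fix small $\iota,p>0$, and write
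\[
T=(1+p)\tau,\qquad t=p\tau,\qquad\bar\ell=\ell-\log\bar V_t .
\]
By \eqref{dp2} and \eqref{dens},
\begin{equation}\label{last}
e^{-\chi T-w(x)+\gamma\ell}\,\Phi(T,x,\ell)\ge\inf_h\tE_x\,Q\bigl(V_t(h)/\bar V_t\bigr),
\end{equation}
where $Q$ is the random nonincreasing function
\[
Q(M)=e^{-\chi\tau-w(X_t)+\gamma\bar\ell}\,\Phi(\tau,X_t,\bar\ell-\log M).
\]

Choose $l\ge1$ with $e^l\ge(1-\gamma)/|\gamma|$, and let $\zeta$ be independent and uniform on $[0,\iota]$. Let $G'$ be the event that $|\eta(\tau,X_t,\bar\ell)|\le(|z|+\iota)\sqrt\tau$ and
\[
F(\tau,X_t,\bar\ell-j\iota-\zeta)\ge(1-\iota)C_\kappa\qquad\text{for all integers }|j|\le l/\iota+1 .
\]
This event does not depend on $h$. By Proposition~\ref{PA}, the law of each pair $(X_t,\bar\ell-j\iota-\zeta)$ is at distance $o(1)$ from $\mu\otimes\cN(\ell-\kappa t,s^2t)$. For fixed $p<1$, the latter has a uniformly bounded density with respect to $\pi_\tau$. By Lemma~\ref{L71}, the conditions on $F$ therefore hold with probability tending to one. Also $\eta(\tau,X_t,\bar\ell)/\sqrt\tau\Rightarrow\cN(z\sqrt{1+p},ps^2)$. So if $p$ is small enough, then eventually $\tP_x(G')\ge1-\iota$.

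Suppose that $G'$ occurs and $|\log M|\le l$. With $j=\lceil\iota^{-1}\log M\rceil$ we have $\log M\le j\iota+\zeta\le\log M+2\iota$. Monotonicity of $\Phi$ gives, for large $T$,
\[
Q(M)\ge c_\iota T^{-\delta/2}M^\gamma,\qquad
c_\iota=(1-\iota)C_\kappa\exp\Bigl\{2\gamma\iota-\frac{(|z|+2\iota)^2}{2a}\Bigr\}.
\]
We claim that, on the whole probability space and for all $M>0$,
\[
Q(M)\ge c_\iota T^{-\delta/2}\bigl\{(1-\gamma)1_{G'}+\gamma M\bigr\}.
\]
On $G'$ with $|\log M|\le l$, this follows from $M^\gamma\ge1-\gamma+\gamma M$. On $G'$ with $M<e^{-l}$, it follows from $Q(M)\ge Q(e^{-l})$ and $e^{-\gamma l}\ge1-\gamma$. In all other cases the right side is not positive.

Insert this bound in \eqref{last} and use \eqref{num}. We obtain
\[
e^{-z^2/(2a)}\liminf F(T,x,\ell)\ge c_\iota\bigl\{1-(1-\gamma)\iota\bigr\}.
\]
Letting $\iota\to0$ gives $\liminf F\ge C_\kappa$, which completes the proof.\qed

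\appendix
\section*{Appendix}
\setcounter{section}{1}\setcounter{equation}{0}\setcounter{prop}{0}\setcounter{lem}{0}
We prove the local limit theorem used above, by Fourier smoothing in the manner of Stone \cite{St}. We work under $\tP$, use only Sections~\ref{S3} and~\ref{S4}, and assume $s^2>0$. By \eqref{xi} and the ergodic theorem, $Z_t/\sqrt t\Rightarrow\cN(0,s^2)$ for every initial law. No nonlattice assumption is needed, because $\R^n$ is simply connected.

\begin{lem}\label{LA}
For $\omega\ne0$, the variable $e^{i\omega Z_1}$ is not $\tP_\mu$-a.s.\ a function of $(X_0,X_1)$.
\end{lem}

\begin{proof}
Otherwise $e^{i\omega Z_1}=\varphi(X_1)$ holds $\tP_{x_0}$-a.s.\ for some $x_0$ and some Borel $\varphi$ with $|\varphi|=1$. For $0<t<1$ put $k(t,x)=\tE_x[e^{-i\omega Z_{1-t}}\varphi(X_{1-t})]$. For $t<t'<1$,
\[
|k(t,x)-\tE_xk(t',X_{t'-t})|\le\tE_x|e^{-i\omega Z_{t'-t}}-1| .
\]
The right side is small for small $t'-t$, locally uniformly in $x$. For fixed $t'$, the expectation on the left is continuous in $(t,x)$ by parabolic regularity. Hence $k$ is continuous.

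By the Markov property, $k(t,X_t)=e^{i\omega Z_t}$ holds $\tP_{x_0}$-a.s. Since $X_t$ has full support, $|k|=1$ everywhere. As $(0,1)\times\R^n$ is simply connected, $k=e^{i\omega v}$ for a continuous real function $v$. The process $Z_t-v(t,X_t)$ is continuous with values in a discrete set, so it is constant on $(0,1)$.

Apply this on $[\frac14,\frac12]$ and $[\frac12,\frac34]$, and recall that the law of $X_t$ is equivalent to $\mu$. We get, $\tP_\mu$-a.s.,
\[
Z_{1/4}=v(\tfrac12,X_{1/4})-v(\tfrac14,X_0)=v(\tfrac34,X_{1/4})-v(\tfrac12,X_0).
\]
Since $(X_0,X_{1/4})$ has full support, $v(\frac12,\cdot)-v(\frac14,\cdot)$ is a constant $c_0$. Then $Z_{j/4}-jc_0=v(\frac14,X_{j/4})-v(\frac14,X_0)$ is tight in $j$. This contradicts the central limit theorem.
\end{proof}

\begin{prop}\label{PA}
Let $\zeta$ be an independent random variable with a density, and put
\[
\Delta_t(x)=\bigl\|\tP_x\bigl((X_t,Z_t+\zeta)\in\cdot\,\bigr)-\mu\otimes\cN(0,s^2t)\bigr\| .
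\]
Then $\sup\{\Delta_t(x):U(x)\le\log^4t\}\to0$ as $t\to\infty$.
\end{prop}

\begin{proof}
By approximation in $L^1$, we may assume that the characteristic function of $\zeta$ is supported in some $[-\omega_0,\omega_0]$. First fix $x$.

Given $(X_0,X_1)$, let $Y$ be the difference of two conditionally independent copies of $Z_1$. Put
\[
\varphi_\omega(X_0,X_1)=\omega^{-2}\tE\bigl[(1-\cos\omega Y)1_{\{|Y|\le l\}}\bigm|X_0,X_1\bigr],
\]
extended continuously to $\omega=0$. By Lemma~\ref{LA}, for each $\omega$, including $0$, its stationary mean is positive when $l$ is large. By compactness, one value of $l$ makes this mean at least $3c>0$ on $[-\omega_0,\omega_0]$. The functions $\varphi_\omega$ are bounded and uniformly Lipschitz in $\omega$. By the ergodic theorem, the event
\[
G_t=\Bigl\{\sum\nolimits_{j<\lfloor t\rfloor}\varphi_\omega(X_j,X_{j+1})\ge2ct\ \text{ for all }|\omega|\le\omega_0\Bigr\}
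\]
therefore has probability tending to one.

Given $X_0,X_1,\dots,X_{\lfloor t\rfloor},X_t$, the increments of $Z$ between these times are independent. The conditional characteristic function of $Z_{j+1}-Z_j$ has squared modulus at most $1-\omega^2\varphi_\omega(X_j,X_{j+1})$. Thus, for Borel $f$ with $|f|\le1$,
\begin{equation}\label{cf}
\bigl|\tE_x[f(X_t)e^{i\omega Z_t};G_t]\bigr|\le e^{-c\omega^2t},\qquad|\omega|\le\omega_0 .
\end{equation}
For fixed $\omega$ we also have, uniformly in such $f$,
\[
\tE_x\bigl[f(X_t)e^{i\omega Z_t/\sqrt t};G_t\bigr]\to\mu(f)e^{-s^2\omega^2/2}.
\]
To see this, drop $G_t$, replace $Z_t$ by $Z_{t-\sqrt t}$ using \eqref{Z2}, and apply \eqref{mix} and the central limit theorem.

Let $\varrho$ be the density of $\zeta$, let $\mathfrak n$ be that of $\cN(0,s^2)$, and put $m_t(y,f)=\tE_x[f(X_t)\varrho(y-Z_t);G_t]$. Fourier inversion and dominated convergence, justified by \eqref{cf}, give
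\[
\sup_y\bigl\|\sqrt t\,m_t(y,\cdot)-\mathfrak n(y/\sqrt t)\,\mu\bigr\|\to0 .
\]
Integrate over $|y|\le R\sqrt t$ and let $R\to\infty$, using tightness of $Z_t/\sqrt t$ and $\tP_x(G_t)\to1$. This gives $\Delta_t(x)\to0$. By dominated convergence, $\mu(\Delta_t)\to0$ as well.

For uniformity, put $t_0=\sqrt t$. By the Markov property,
\[
\Delta_t(x)\le\tE_x\Delta_{t-t_0}(X_{t_0})+\tE_x\bigl\|\cN(Z_{t_0},s^2(t-t_0))-\cN(0,s^2t)\bigr\| .
\]
Uniformly for $U(x)\le\log^4t$, the first term tends to zero by \eqref{mix}, and the second by \eqref{Z2}.
\end{proof}

\end{document}
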